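# Homogeneous spaces of positive second intermediate Ricci curvature

Claude

*Autonomous unpublished manuscript*

In this paper we classify the simply connected homogeneous spaces with $\mathrm{Ric}_2>0$, apart from eleven explicit spaces that we cannot decide. The classification problem is stated as open in [DDGR]. Our answer is complete when the Euler characteristic is nonzero, and in every odd dimension other than 9, where one space remains undecided. The list contains a new example, the Stiefel manifold $V_2(\mathbb R^7)=G_2/SU(2)$. It also follows that in dimensions above 44 only spheres and projective spaces occur. The previous bound was 3600.

A manifold of dimension at least 3 has $\mathrm{Ric}_2>0$ if $\sec(x,y')+\sec(x,y'')>0$ for all orthonormal triples $x,y',y''$. This implies positive Ricci curvature. A simply connected homogeneous manifold with this property can therefore be written as $G/H$, where $G$ is compact, semisimple and simply connected, $H$ is connected, and $\mathfrak h$ contains no nonzero ideal of $\mathfrak g$. We consider only such presentations and identify those with isomorphic pairs $(\mathfrak g,\mathfrak h)$. The *corank* $\operatorname{rk}G-\operatorname{rk}H$ has the parity of the dimension, and it vanishes exactly when the Euler characteristic is nonzero.

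Let $Q$ be minus the Killing form and put $\mathfrak m=\mathfrak h^\perp$. Invariant metrics have the form $Q(P\,\cdot,\cdot)$, where $P$ is a positive symmetric operator on $\mathfrak m$ commuting with $\operatorname{Ad}H$. Norms and orthogonality refer to $Q$ unless stated otherwise. By [P] (see also [WZ]), the numerator of the sectional curvature is
$$
\begin{aligned}
\kappa(x,y)={}&Q(B_-(x,y),[x,y])-\tfrac34Q(P[x,y]_{\mathfrak m},[x,y]_{\mathfrak m})\\
&+Q(B_+(x,y),P^{-1}B_+(x,y))-Q(B_+(x,x),P^{-1}B_+(y,y)),
\end{aligned}\tag{1}
$$
where $B_\pm(x,y)=\frac12([x,Py]\mp[Px,y])$. The vector $B_+(x,y)$ always lies in $\mathfrak m$.

Choose Cartan subalgebras $\mathfrak t_H\subset\mathfrak h$ and $\mathfrak t=\mathfrak t_H\oplus E\subset\mathfrak g$ with $E\subset\mathfrak m$, and let $T_H$ and $T$ be the corresponding tori. We view the root system $\Delta$ of $\mathfrak g$ as a subset of $\mathfrak t$ and write $\mathfrak g_\alpha$ for the real root planes. Roots $\alpha\ne\pm\beta$ are *strongly orthogonal* if $[\mathfrak g_\alpha,\mathfrak g_\beta]=0$. Distinct roots are *linked* if their difference lies in $E$. A root outside $E$ that is linked to no other root is *solitary*.

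For $0\ne w\in\mathfrak t_H$, the roots projecting to $w$ form a *class*. The sum of their planes is the weight space $\mathfrak g_w=\mathfrak h_w\oplus\mathfrak m_w$ of $T_H$, and $\dim\mathfrak h_w\le2$. The zero weight space $\mathfrak m_0$ of $\mathfrak m$ is a subalgebra with Cartan subalgebra $E$ and root system $\Delta\cap E$. All the spaces $\mathfrak m_w$ are $P$-invariant.

We begin with what is known.

1) Spaces with an invariant metric of positive sectional curvature. These are the spheres and projective spaces, the three Wallach flag manifolds, the Aloff–Wallach spaces and the Berger spaces $B^7$ and $B^{13}$ ([Wa], [BB], [WZ]). We call them *positively curved*.

2) Other spaces with an invariant metric of $\mathrm{Ric}_2>0$.

2.1) The spaces $SO(4)/SO(2)=S^2\times S^3$, $SU(2)^2$ and $SU(2)^3/SU(2)=S^3\times S^3$. These examples go back to Wilking (see [DGM], [DDGR]).

2.2) The spaces $Spin(7)/SU(3)=S^6\times S^7$ and $Spin(8)/G_2=S^7\times S^7$, found in [DDGR].

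3) Restrictions. The bound 3600 is deduced in [DDGR] from [Wi]. The corank is at most 2 (see [M]). Normal homogeneous metrics with $\mathrm{Ric}_2>0$ are classified in [N]. Here we allow all invariant metrics.

We now collect the obstructions. The first is an adaptation of a lemma of Wilking and Ziller [WZ].

**Proposition 1.** *Let $G/H$ have $\mathrm{Ric}_2>0$.*

*(a) If $U,V\subset\mathfrak m$ are orthogonal $P$-invariant subspaces with $U\ne0$ and $\dim V\ge2$, then $[U,V]\neq0$.*

*(b) Let $L\subset T_H$ be a torus, $V\subset\mathfrak m$ a nontrivial isotypic component of $L$, and $x$ an eigenvector for the least eigenvalue of $P|_V$. Then no nonzero $L$-fixed vector of $\mathfrak m$ commutes with $x$.*

*(c) The corank is at most 2.*

Proof. Suppose that $Px=\lambda x$, that $z\in\mathfrak m$ commutes with $x$, and that $y=P^{-1}z$. Put $u=[x,y]$. Then $B_\pm(x,y)=\mp\frac12\lambda u$ and $B_+(x,x)=0$. Hence $u\in\mathfrak m$ and
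$$
\kappa(x,y)=\tfrac14\,Q\big((\lambda-P)(\lambda+3P)P^{-1}u,\,u\big).\tag{2}
$$
This is nonpositive if $u$ lies in a sum of eigenspaces with eigenvalues at least $\lambda$. On the other hand, $\kappa(x,\cdot)$ cannot be nonpositive on a plane that does not contain $x$.

For (a), assume $[U,V]=0$ and take an eigenvector $x\in U$. Then $\kappa(x,\cdot)$ vanishes on $V$.

For (b), let $z$ be such a vector and put $y=P^{-1}z$. Every $x'$ in the plane spanned by $\operatorname{Ad}(L)x$ is a $\lambda$-eigenvector commuting with $z$, and $[x',y]\in V$. So $\kappa(\cdot,y)\le0$ on this plane.

For (c), take an eigenvector $x$ for the least eigenvalue of $P|_{\mathfrak m_0}$ and a Cartan subalgebra $\mathfrak a\ni x$ of $\mathfrak m_0$. Then $\kappa(x,\cdot)\le0$ on $P^{-1}\mathfrak a$, so $\dim\mathfrak a\le 2$. ∎

The next statement holds because fixed point sets of isometries are totally geodesic.

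**Proposition 2.** *Let $G/H$ have $\mathrm{Ric}_2>0$. Consider a group of automorphisms of $G$ preserving $H$ and $P$, and let $G'$ be the identity component of its fixed subgroup. If $G'/(G'\cap H)$ has dimension at least 3, then it has $\mathrm{Ric}_2>0$ and finite fundamental group.*

For example, let $F\supset E$ be a subspace of $\mathfrak t$ spanned by roots. Conjugation by the subtorus of $T_H$ with Lie algebra $F^\perp$ gives a space with root system $\Delta\cap F$ and the same $E$. We call this *passing to the subsystem* $\Delta\cap F$.

**Proposition 3.** *Let $G/H$ have $\mathrm{Ric}_2>0$, and let $E\ne0$.*

*(a) Let $\alpha$ be solitary. If $\alpha\perp E$, then $\mathfrak g_\alpha\subset\mathfrak h$. Otherwise $\mathfrak g_\alpha$ is a $P$-invariant subspace of $\mathfrak m$.*

*(b) Two solitary roots, neither orthogonal to $E$, are never strongly orthogonal.*

*(c) Every simple factor of $\mathfrak g$ has a root not orthogonal to $E$.*

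Proof. The plane $\mathfrak g_\alpha$ is a whole weight space, so it lies in $\mathfrak h$ or in $\mathfrak m$. In the first case $\alpha\in[\mathfrak g_\alpha,\mathfrak g_\alpha]\subset\mathfrak h$, so $\alpha\perp E$. Conversely, if $\alpha\perp E$, then $\mathfrak g_\alpha$ commutes with $\mathfrak m_0$, and Proposition 1(a) shows that it is not in $\mathfrak m$. This gives (a), and (b) follows from Proposition 1(a). If all roots of a factor were orthogonal to $E$, they would be solitary and the factor would lie in $\mathfrak h$. ∎

**Proposition 4.** *Let $\alpha$ be a root of an irreducible root system of rank at least 2. The roots other than $\pm\alpha$ that are not orthogonal to $\alpha$ include a strongly orthogonal pair, unless the system is $A_2$, or it is $C_n$ ($n\ge2$) and $\alpha$ is long.*

Proof. The system $G_2$ consists of three strongly orthogonal pairs, up to sign, and we take one not containing $\pm\alpha$. A short root of $B_n$, $C_n$ or $F_4$ lies in a subsystem $B_2$, whose long roots give the pair. In the other cases $\alpha=e_1-e_2$ lies in a subsystem $A_3$ of long roots, and we take $e_1-e_3$ and $e_2-e_4$. ∎

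We turn to the new example. Let $H=SU(2)\subset G_2$ be generated by a long root. Then $\mathfrak g_2=\mathfrak h\oplus\mathfrak k\oplus\mathfrak p$, where $\mathfrak k\cong\mathfrak{su}(2)$ and $\mathfrak h\oplus\mathfrak k=\mathfrak{so}(4)$ is a symmetric subalgebra. Fix a standard basis $\xi_1,\xi_2,\xi_3$ of $\mathfrak k$. For a real symmetric traceless $3\times3$ matrix $c$, put
$$
\Psi_c=-\sum_{a,b} c_{ab}\operatorname{ad}\xi_a\operatorname{ad}\xi_b\big|_{\mathfrak p}.
$$
This operator is symmetric and commutes with $\operatorname{Ad}H$.

**Theorem 1.** *Let $c$ have three distinct eigenvalues. For every sufficiently small $t>0$ there is $\varepsilon_0>0$ such that the metric with*
$$
P|_{\mathfrak k}=t,\qquad P|_{\mathfrak p}=1+\varepsilon\Psi_c,\qquad 0<\varepsilon<\varepsilon_0,
$$
*has $\mathrm{Ric}_2>0$ on $G_2/SU(2)=V_2(\mathbb R^7)$.*

Proof of Theorem 1.

A suitably normalized element of $\mathfrak t_H$ defines a complex structure on $\mathfrak p$. With it, $\mathfrak p$ is the spin $3/2$ representation of $\mathfrak k$. Let $v_m$, $m=\pm\frac12,\pm\frac32$, be its standard unit weight vectors. The lines $\mathbb Cv_m$ are root planes, long for $|m|=\frac32$ and short for $|m|=\frac12$. The lines $\mathbb Cv_{3/2}$ and $\mathbb Cv_{-1/2}$ commute. Every nonzero element of $\mathfrak k$ acts invertibly on $\mathfrak p$.

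Write $x=X+A$ and $y=Y+B$ with $X,Y\in\mathfrak k$ and $A,B\in\mathfrak p$, and put $D=[X,B]+[A,Y]$. For $\varepsilon=0$, formula (1) and the Jacobi identity give
$$
\kappa_0=|[A,B]|^2-\tfrac34t\,|[A,B]_{\mathfrak k}|^2+t(\tfrac32-t)\,Q([X,Y],[A,B])+\tfrac14t\,|[X,Y]|^2+\tfrac14t^2|D|^2 .
$$
Hence for $t\le1/11$
$$
\kappa_0\ge\tfrac12|[A,B]|^2+\tfrac18t\,|[X,Y]|^2+\tfrac14t^2|D|^2.\tag{3}
$$
On a flat plane $X$ and $Y$ are proportional, so we may assume $Y=0$. Then $B\neq0$ and $[X,B]=0$, which gives $X=0$. The flat planes are thus the abelian planes in $\mathfrak p$.

Suppose that $x,y',y''$ are orthonormal for this metric and $\kappa_0(x,y')=\kappa_0(x,y'')=0$. Then $x$ is a singular vector of the symmetric space $G_2/SO(4)$. This space has rank 2 and all root multiplicities 1. So its singular unit vectors form two $SO(4)$-orbits, and their centralizers in $\mathfrak p$ are 3-dimensional. The vectors $v_{3/2}$ and $v_{-1/2}$ are singular and not conjugate. The action of $SO(4)$ only replaces $c$ by a rotated matrix. We may therefore assume that
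$$
x=v_{3/2},\ \ \langle y',y''\rangle_{\mathbb R}=\mathbb Cv_{-1/2},\qquad\text{or}\qquad x=v_{-1/2},\ \ \langle y',y''\rangle_{\mathbb R}=\mathbb Cv_{3/2}.\tag{4}
$$

For arbitrary $\varepsilon$, the $\mathfrak k$-component of $B_+(x,y)$ is $\varepsilon S(A,B)$, where
$$
S(A,B)=\tfrac12([A,\Psi_cB]+[B,\Psi_cA]),\qquad Q(S(A,B),\xi)=\tfrac12Q([\Psi_c,\operatorname{ad}\xi]A,B).
$$
Put $q(A,B)=|S(A,B)|^2-Q(S(A,A),S(B,B))$. The only term of (1) containing $1/t$ is $\varepsilon^2q/t$. For $|x|,|y|\le2$ we obtain
$$
\kappa_\varepsilon=\kappa_0+\varepsilon\kappa_1+\frac{\varepsilon^2}{t}\,q(A,B)+O(\varepsilon^2),\tag{5}
$$
where the remainder is uniform in $t\in(0,1]$. Moreover, (1) shows that $\kappa_1$ is the sum of $\frac12Q([A,\Psi_cB]+[\Psi_cA,B],[A,B])$ and terms quadratic in $(X,Y)$. So, again uniformly in $t$,
$$
|\kappa_1|\le C_1\big(|[A,B]|+|X|^2+|Y|^2\big).\tag{6}
$$

Let $A$ and $B$ be nonzero vectors in $\mathbb Cv_{3/2}$ and $\mathbb Cv_{-1/2}$, in either order. Then the linear map $(X,Y)\mapsto D$ is injective. Indeed, $[\mathfrak k,\mathbb Cv_{3/2}]\subset\mathbb Cv_{3/2}+\mathbb Cv_{1/2}$, while no nonzero element of $\mathfrak k$ maps $v_{-1/2}$ into this subspace. Hence $|X|^2+|Y|^2\le C_2|D|^2$ near each of the pairs $(x,y')$ and $(x,y'')$ in (4). Combining (3), (5) and (6), we find that near these pairs, once $\varepsilon$ is small compared with $t^2$,
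$$
\kappa_\varepsilon\ge\varepsilon^2\Big(\frac{q(A,B)}t-C\Big),\tag{7}
$$
with $C$ independent of $t$.

We now evaluate $q$ on (4). We have $[\operatorname{ad}\xi_a,\Psi_c]=\Psi_{c^a}$, where $c^a$ is the infinitesimal rotation of $c$ about the $a$-th axis. For any traceless symmetric $b$, the Hermitian matrix elements of $\Psi_b$ satisfy
$$
(\Psi_bv_{3/2},v_{3/2})=-(\Psi_bv_{-1/2},v_{-1/2})=\tfrac32b_{33},\qquad
|(\Psi_bv_{-1/2},v_{3/2})|^2=\tfrac34\big((b_{11}-b_{22})^2+4b_{12}^2\big).
$$
In particular $S(y',y')=S(y'',y'')=-S(x,x)$. It follows that $q(x,y')+q(x,y'')$ is a positive multiple of
$$
\sum_{a=1}^3\Big(6\,(c^a_{33})^2+(c^a_{11}-c^a_{22})^2+4(c^a_{12})^2\Big).
$$
If this sum vanishes, the terms $a=1,2$ give $c_{13}=c_{23}=0$, and the term $a=3$ gives $c_{12}=0$ and $c_{11}=c_{22}$. Then $c$ has a repeated eigenvalue, contrary to assumption. By compactness of $SO(3)$, we have $q(x,y')+q(x,y'')\ge q_0>0$ for all rotations of $c$, where $q_0$ does not depend on $t$.

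Fix $t<\min(1/11,\,q_0/4C)$. Suppose that $\mathrm{Ric}_2>0$ fails for a sequence $\varepsilon_j\to0$. A subsequence of the violating triples converges to a triple of the form (4). By (7), for large $j$ the sum of the two curvatures is at least $\varepsilon_j^2(q_0/2t-2C)>0$, a contradiction. This proves Theorem 1.

**Remark.** The assumption on $c$ is necessary. If $c=\operatorname{diag}(a,a,-2a)$, then the commuting planes $\mathbb Cv_{3/2}$ and $\mathbb Cv_{-1/2}$ are $P$-invariant, and Proposition 1(a) applies.

**Theorem 2.** *Let $G/H$ have corank at most 1 and an invariant metric with $\mathrm{Ric}_2>0$. Then $G/H$ is positively curved, or it is one of*
$$
SO(4)/SO(2),\qquad Spin(7)/SU(3),\qquad G_2/SU(2)=V_2(\mathbb R^7),\qquad SO(5)/SO(2)=V_3(\mathbb R^5).
$$
*The first three spaces do carry such metrics.*

Proof of Theorem 2.

Existence follows from 2.1), 2.2) and Theorem 1. For the classification we use the following theorem of Wallach [Wa]. Let $\mathfrak l\subset\mathfrak g$ be a proper subalgebra of maximal rank containing no nonzero ideal of $\mathfrak g$. Suppose that no two roots outside $\mathfrak l$ are strongly orthogonal. Then $(\mathfrak g,\mathfrak l)$ is a symmetric pair of rank one, or one of
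$$
(G_2,A_2),\quad (C_n,C_{n-1}+\mathbb R),\quad (A_2,\mathbb R^2),\quad (C_3,3A_1),\quad (F_4,D_4).
$$
All these spaces are positively curved.

In corank 0 every root plane in $\mathfrak m$ is $P$-invariant. By Proposition 1(a), Wallach's theorem applies to $\mathfrak h$, and we are done.

From now on $E=\mathbb R\zeta$. We sort the cases by the position of $\zeta$ relative to differences of roots, as in [BB] and [XD].

1) *$\zeta$ is not parallel to a difference of distinct roots.* All roots are solitary. By Proposition 3, $\mathfrak h\oplus E$ is the centralizer of $\zeta$ and satisfies Wallach's hypothesis. Since it has a centre and $\zeta$ is not parallel to a root, the pair is $(A_n,A_{n-1}+\mathbb R)$ or $(A_2,\mathbb R^2)$. We obtain $SU(n+1)/SU(n)$, or $SU(3)/S^1$ with no root orthogonal to $\zeta$. These are positively curved.

In the remaining cases we may assume $\zeta=\alpha-\alpha'$ with $\alpha,\alpha'\in\Delta$.

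2) *$\mathfrak g$ is not simple.* By Proposition 3(c) there are exactly two factors, one containing $\alpha$ and the other $\alpha'$. The only linked pairs are $\pm\{\alpha,\alpha'\}$. A factor of rank at least 2 has a solitary root not orthogonal to $\zeta$. By Proposition 3(b), one factor, say that of $\alpha'$, is $\mathfrak{su}(2)$. If both factors are, we obtain $SO(4)/SO(3)$ or $SO(4)/SO(2)$.

Otherwise Propositions 3(b) and 4 show that the first factor is $A_2$, or $C_n$ with $\alpha$ long. Let $w$ be the weight of $\alpha$. If $\mathfrak h_w\ne0$, we obtain $(SU(3)\times SU(2))/U(2)$ or the sphere $(Sp(n)\times Sp(1))/(Sp(n-1)\times Sp(1))$. Both are positively curved.

If $\mathfrak h_w=0$, let $L$ be the identity component of $\ker w\subset T_H$. It fixes $\mathfrak g_{\alpha'}\subset\mathfrak m$. Its nontrivial isotypic components in $\mathfrak m$, which exist, lie in the first factor and so commute with $\mathfrak g_{\alpha'}$. This contradicts Proposition 1(b).

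From now on $\mathfrak g$ is simple, and we rescale $\zeta$ freely. The case $\mathfrak g=\mathfrak{su}(2)$ gives $S^3$.

3) *$\zeta$ is a long root.* The roots orthogonal to $\zeta$ are solitary, so their planes lie in $\mathfrak h$. Every other root $\beta\ne\pm\zeta$ lies in a class with $\mathfrak g_w\cong\mathbb C^2$. The subgroup $SU(2)_\zeta$ generated by $\zeta$ centralizes $T_H$ and permutes the complex lines of $\mathfrak g_w$ transitively. If $\mathfrak h_w\ne0$, a conjugate of $\mathfrak h$ with the same Cartan subalgebra would contain $\mathfrak g_\beta$, forcing $\beta\perp\zeta$. So $\mathfrak h$ is the centralizer of $\mathfrak{su}(2)_\zeta$.

Thus $\mathfrak m=\mathfrak{su}(2)_\zeta\oplus\mathfrak p$, where $\mathfrak p$ is the isotropy module of a Wolf space. Outside type $A$ this module is irreducible under $H$. In type $A_n$ it is $\mathbb C^2\otimes\mathbb C^{n-1}$, and we diagonalize $P$ on it by conjugating with $SU(2)_\zeta$. In both cases all root planes in $\mathfrak p$ are $P$-invariant. Propositions 1(a) and 4 leave only the Aloff–Wallach space $W_{1,1}$ and $Sp(n)/Sp(n-1)$.

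4) *$\Delta=B_n$ ($n\ge2$) or $D_n$ ($n\ge3$), and $\zeta=e_1$.* By Proposition 3(a), $\mathfrak h\supset\mathfrak{so}(2n-2)$. The class of weight $w=e_2$ has $\mathfrak g_w=\mathbb C^3$ or $\mathbb C^2$, respectively. If $\mathfrak h_w=\mathbb Cf\neq0$, the condition $[f,if]\in\mathfrak t_H$ forces $f$ to be a multiple of a real vector, and then $\mathfrak h=\mathfrak{so}(2n-1)$. So $G/H=SO(N)/SO(N-r)$ with $r\le3$.

Let $r\ge2$ and $N-r\ge3$. On $\mathbb R^r\otimes\mathbb R^{N-r}\subset\mathfrak m$ the operator $P$ is given by a symmetric $r\times r$ matrix, which we may take diagonal. The elementary skew matrix $E_{1,r+1}$ then commutes with the eigenvectors $E_{2,j}$, $j\ge r+2$, contrary to Proposition 1(a). Only the spheres and $SO(5)/SO(2)$ remain.

5) *$\zeta$ is a short root of $G_2$, $F_4$ or $C_n$ ($n\ge3$).* In $G_2$ the long root orthogonal to $\zeta$ is solitary, and we obtain $V_2(\mathbb R^7)$. In $F_4$ we pass to a subsystem $B_3$ containing $\zeta$, which was excluded in 4).

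In $C_n$ let $\zeta=e_1+e_2$. Pass to the subsystem $C_2=B_2$ in the span of $e_1,e_2$. By 4), the weight space $\mathfrak g_w\supset\mathfrak g_{2e_2}$ lies in $\mathfrak m$. Let $L=\exp\mathbb Re_3$, and let $V$ be its component of weight 1 in $\mathfrak m$. It lies in the sum of the weight spaces of the classes $\{e_3+e_1,e_3-e_2\}$ and $\{e_3-e_1,e_3+e_2\}$.

Choose an eigenvector $x$ for the least eigenvalue of $P|_V$ inside one of these two spaces. It is conjugate under $SU(2)_\zeta$ to a vector in $\mathfrak g_{e_3\pm e_1}$. So it commutes with a conjugate of $\mathfrak g_{2e_2}$, which lies in $\mathfrak g_w$ and is fixed by $L$. This contradicts Proposition 1(b).

6) *$\zeta$ is not parallel to a root and is not covered by 4).* Up to automorphisms of $\Delta$, the possibilities are those in the table below and in 6.1)–6.5). For $E_6,E_7,E_8$ we use that the Weyl group is transitive on pairs of roots at a given angle, so that $\zeta$ lies in the span of the standard subsystem $D_5$. For $G_2$, the short and long simple roots are $a$ and $b$.

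Each row exhibits two strongly orthogonal solitary roots, neither orthogonal to $\zeta$. All rows are therefore excluded by Proposition 3(b).

| $\Delta$ | $\zeta$ | roots |
|---|---|---|
| $A_n,\ n\ge5$ | $e_1+e_2-e_3-e_4$ | $e_1-e_5,\ e_2-e_6$ |
| $B_n,\ n\ge4$; $F_4$ | $e_1+e_2+e_3$ | $e_1\pm e_4$ |
| $B_n,\ n\ge3$; $F_4$ | $2e_1+e_2$ | $e_1\pm e_3$ |
| $B_n,\ n\ge3$; $F_4$ | $2e_1+e_2+e_3$ | $e_1-e_2,\ e_3$ |
| $B_n, D_n,\ n\ge5$; $E_6,E_7,E_8$ | $e_1+e_2+e_3+e_4$ | $e_1\pm e_5$ |
| $D_n,\ n\ge4$; $E_6,E_7,E_8$ | $2e_1+e_2+e_3$ | $e_1\pm e_4$ |
| $C_n,\ n\ge4$ | $e_1+e_2+e_3+e_4$ | $2e_1,\ 2e_2$ |
| $C_n,\ n\ge3$ | $2e_1+e_2+e_3$ | $2e_2,\ 2e_3$ |
| $C_n,\ n\ge3$ | $3e_1+e_2$ | $2e_2,\ e_1+e_3$ |
| $G_2$ | $a-b$ | $a+b,\ 3a+b$ |

6.1) *$A_n$, $\zeta=2e_1-e_2-e_3$.* The root $e_2-e_3$ is solitary and orthogonal to $\zeta$, so it is a root of $\mathfrak h$. For $n=2$ this gives $S^5$. For $n\ge3$ the space $\mathfrak g_{e_1-e_2}\oplus\mathfrak g_{e_1-e_3}$ is a weight space whose weight is half a root of $\mathfrak h$. So it lies in $\mathfrak m$. It is $H$-irreducible, so $P$ is scalar on it. But $\mathfrak g_{e_1-e_2}$ commutes with the plane of the solitary root $e_3-e_4$, contrary to Proposition 1(a).

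6.2) *$A_3$ or $A_4$, $\zeta=e_1+e_2-e_3-e_4$.* For $A_3=D_3$ this is case 4), which gives $SU(4)/Sp(2)$. For $A_4$, passing to $A_3$ shows that $\mathfrak h\supset\mathfrak{sp}(2)$. The roots $e_i-e_5$ are solitary and not orthogonal to $\zeta$. We obtain $B^{13}$.

6.3) *$D_4$ or $B_4$, $\zeta=e_1+e_2+e_3+e_4$.* For $D_4$, triality reduces this to 4), so $\mathfrak h=\mathfrak{spin}(7)$. For $B_4$ the roots $e_i$ are solitary and not orthogonal to $\zeta$, so $\mathfrak h\subset\mathfrak{so}(8)$. The image of $T_H$ in $SO(9)$ contains $-1\in SO(8)$. Proposition 2 and the case $D_4$ give $Spin(9)/Spin(7)=S^{15}$.

6.4) *$B_3$, $\zeta=e_1+e_2+e_3$.* Here $\mathfrak h\supset\mathfrak{su}(3)$. We obtain $Spin(7)/SU(3)$ or $Spin(7)/G_2=S^7$.

6.5) *$B_2$, $\zeta=a-b$, where $a$ and $b$ are the short and long simple roots.* The roots $a,b,a+b,2a+b$ have weights $1,1,2,3$. The last two are solitary and not orthogonal to $\zeta$. If the weight 1 is a root of $\mathfrak h$, we obtain $B^7$.

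Otherwise $H$ is a circle. Then $P$ is scalar on each of $E$, $\mathfrak g_{a+b}$ and $\mathfrak g_{2a+b}$, and it is Hermitian on $\mathfrak g_a\oplus\mathfrak g_b=\mathbb C^2$. Let $\sigma$ be a Chevalley involution, so that $\sigma=-1$ on $\mathfrak t$. We choose the coordinates on $\mathbb C^2$ so that $\sigma$ acts by complex conjugation. After conjugating the metric by an element of $T$, the Hermitian matrix is real, and then $\sigma$ preserves $H$ and $P$. Its fixed subalgebra is $\mathfrak u(2)$, which is orthogonal to $\mathfrak t$ and so lies in $\mathfrak m$. The corresponding fixed point set is 4-dimensional with infinite fundamental group, contrary to Proposition 2.

This proves Theorem 2.

By Proposition 1(c), only corank 2 is left.

**Theorem 3.** *Let $G/H$ have corank 2 and an invariant metric with $\mathrm{Ric}_2>0$. Then it is one of the known examples $SU(2)^2$, $SU(2)^3/SU(2)$, $Spin(8)/G_2$, or one of the following ten spaces:*
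$$
SU(3),\quad Sp(2),\quad G_2,\quad SU(2)^3/U(1),\quad Sp(3)/Sp(1),\quad Sp(3)/U(1),
$$
$$
Spin(7)/SU(2),\quad Spin(8)/SU(3),\quad F_4/G_2,\quad F_4/SU(3).
$$
*The subgroups of $SU(2)^3$ and $Sp(3)$ are diagonal. In the second line, $SU(2)$ and $SU(3)$ are generated by long roots, and $G_2\supset SU(3)$.*

Proof of Theorem 3.

Proposition 1(b) with $L=T_H$ gives
$$
\text{every nonzero }\mathfrak m_w,\ w\neq0,\text{ contains a vector whose centralizer in }\mathfrak m_0\text{ is zero.}\tag{8}
$$
If $\Delta\cap E$ had rank 1, we would have $\mathfrak m_0=\mathfrak u(2)$, contrary to Proposition 2 applied to $T_H$. So this rank is 2 or 0.

1) *$\Delta\cap E$ has rank 2.* If $H$ is trivial, then $G$ is one of the four groups of rank 2. Otherwise choose simple roots of $\Delta$ that include a basis $\gamma_1,\gamma_2$ of $\Delta\cap E$. By Proposition 3(c), some other simple root $\delta$ is adjacent to $\gamma_1$ or $\gamma_2$.

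For every such $\delta$, of weight $w$, we have $\dim\mathfrak g_w\ge4$, so (8) applies. In particular $\mathfrak m_0$ acts faithfully on $\mathfrak g_w$, so $\gamma_1,\gamma_2,\delta$ form a diagram $A_3$, $B_3$ or $C_3$. The resulting modules $\mathfrak g_w$ are:

- $\mathbb C^3$ or $S^2\mathbb C^3$ for $\mathfrak m_0=\mathfrak{su}(3)$;
- $\mathbb C^4$ or $\mathbb C^5$ for $\mathfrak m_0=\mathfrak{sp}(2)$;
- $\mathbb C^2\otimes\mathbb C^2$ or $\mathbb C^2\otimes\mathbb C^3$ for $\mathfrak m_0=\mathfrak{so}(4)$.

Only $S^2\mathbb C^3$ and $\mathbb C^2\otimes\mathbb C^3$ contain a vector with zero centralizer. So $\gamma_1,\gamma_2$ are either the short simple roots of $C_3$ or the end roots of $B_3$.

This holds for every adjacent $\delta$, so the diagram can be extended only at $\delta$. Hence $\Delta$ is $C_3$ or $F_4$ in the first case and $B_3$ in the second. In $C_3$ we have $\mathfrak t_H=\mathbb R(e_1+e_2+e_3)$, so $H$ is the diagonal $U(1)$ or $Sp(1)$. In $B_3$ and $F_4$ the long roots orthogonal to $E$ are solitary and form $A_1$ and $A_2$, respectively. This gives $Spin(7)/SU(2)$, $F_4/SU(3)$ and $F_4/G_2$.

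From now on $\Delta\cap E=\emptyset$, so that $\mathfrak m_0=E$ and $\operatorname{rk}G\ge3$. Linked roots do not differ by a multiple of a root, so the angle between them is not acute. By (8),
$$
\text{either a root is solitary and orthogonal to }E,\text{ or the projections of its class span }E.\tag{9}
$$

2) *$\Delta\cap E=\emptyset$ and $\mathfrak g$ is simple.* Order $\Delta$ by a generic vector $v\in\mathfrak t_H$. It is regular, and two roots are linked exactly when they take the same value on $v$. So a root comparable with all others in the root order is solitary, and hence orthogonal to $E$.

*Type $F_4$.* The three highest roots are of this kind. They are independent, although $\dim\mathfrak t_H=2$.

*Type $C_n$.* The roots $2e_1$ and $e_1+e_2$ are orthogonal to $E$. A root linked to $e_1+e_j$, $j\geq3$, would have the form $e_1\pm e_k$ and would differ from it by a root. So all the roots $e_1+e_j$ are solitary, and $E=0$.

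*Types $E_6,E_7,E_8$.* Normalize $|\alpha|^2=2$. Let $\alpha=w+a$ with $0\ne a\in E$. By (9) there is a root $w+a'$ with $a'$ independent of $a$. The angle between the two roots is not acute, so $|w|^2<|a||a'|=|a|^2$, and hence $|a|^2>1$. The sum of $|a|^2$ over all roots is $4h$, where $h$ is the Coxeter number. So fewer than $48$, $72$, $120$ roots, respectively, fail to be orthogonal to $E$. But the roots orthogonal to $E$ form a simply laced system of rank at most $4,5,6$, which has at most $24,40,72$ elements. This leaves at least $48,86,168$ other roots, a contradiction.

*Type $A_n$.* The highest root $\theta=e_1-e_{n+1}$ is orthogonal to $E$. If $n=3$, then $\mathfrak t_H=\mathbb R\theta$ and $e_2-e_3\in E$, which is excluded. Let $n\geq4$. Some root $e_1-e_j$ is not orthogonal to $E$. Its class is $\{e_1-e_j,\ e_k-e_{n+1}\}$ for some $k$, and by (9) the sum $\theta+e_k-e_j$ is not orthogonal to $E$. Thus $j\ne k$, and $d=e_1+e_{n+1}-e_j-e_k\in E$.

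For a further index $l$, the root $e_1-e_l$ is not orthogonal to $d$. In the same way $d'=e_1+e_{n+1}-e_l-e_{l'}\in E$ for some $l'$. Here $l'\ne j,k$, since $d-d'$ is not a root. Then $d$ and $d'$ span $E$, and both are orthogonal to $e_k-e_j$. This is a contradiction.

*Types $B_n$ and $D_n$.* The two highest roots $e_1+e_2$ and $e_1+e_3$ are solitary, so $n\ge4$. Changing the sign of $e_1$, we may assume that $e_1-e_2$ and $e_1-e_3$ are roots of $\mathfrak h$. The set $J$ consisting of $-e_2-e_3$, the roots $e_1\pm e_k$ ($k\ge4$) and, in type $B$, the root $e_1$, is a union of classes.

In type $B$, no two roots of $J\setminus\{-e_2-e_3\}$ are linked. So all but at most one of them are solitary, and this forces $E=0$.

In type $D$, put $s=e_1+e_2+e_3$. Any link in $J$ puts $e_k$ or $s\pm e_k$ into $E$. If $e_1\perp E$, then $s\pm e_k\notin E$, and a class $\{e_1\pm e_k\}$ would violate (9). Then all of $J$ is solitary and $E=0$. So $e_1$ is not orthogonal to $E$, and for each $k\ge4$ the plane $E$ contains $e_k$ or one of $s\pm e_k$. Each alternative occurs for at most one $k$, because $E$ contains no root. Hence $n\le5$.

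If $n=5$, we may assume that $E$ is spanned by $s+e_4$ and $e_5$. Then the class $\{e_1+e_4,\,-e_2-e_3\}$ violates (9). So $n=4$ and $\mathfrak h\supset\mathfrak{su}(3)$, which gives $Spin(8)/SU(3)$ or $Spin(8)/G_2$.

3) *$\Delta\cap E=\emptyset$ and $\mathfrak g$ is not simple.* Let $\mathfrak t_i$ be the Cartan subalgebras of the factors. By Proposition 3(c), the projection $E_i$ of $E$ to each $\mathfrak t_i$ is nonzero. Call a class *pure* if it has at least two roots, all in one factor. By Proposition 1(a), at most one factor has pure classes.

We first show that a factor without pure classes is $\mathfrak{su}(2)$. Each of its roots not orthogonal to $E$ is linked to a root of another factor, and so lies in $E_i$. These roots span $\mathfrak t_i$, so $\mathfrak t_i=E_i$.

Suppose that this space has dimension 2. Then $E=\{u-\varphi u:u\in\mathfrak t_i\}$, where the linear map $\varphi$ sends every root of the factor to a root. Applying it to two simple roots and their sum shows that $\varphi$ is injective with image in a single $\mathfrak t_j$. So there are two factors and no pure classes. By symmetry $\varphi$ is a bijection of root systems, hence a similarity. But then each class $\{\alpha,\varphi\alpha\}$ has proportional projections to $E$, contrary to (9).

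If there are no pure classes at all, then $\mathfrak g=\mathfrak{su}(2)^k$. By Proposition 1(a) there is only one class up to sign. Its $k$ roots are orthogonal and lie in $E+\mathbb Rw$, so $k=3$. We obtain $SU(2)^3/U(1)$ or $SU(2)^3/SU(2)$.

Finally, suppose that the first factor has a pure class. Then $E\cap\mathfrak t_1=\mathbb Rd$ for some $d\neq0$. Let $\alpha_2$ be a root of the second factor, which is $\mathfrak{su}(2)$. By (9), its class contains a root $\alpha$ not orthogonal to $d$. This root belongs to the first factor, and $E$ is spanned by $d$ and $\alpha-\alpha_2$. Every root $\beta\ne\pm\alpha$ of the first factor is either orthogonal to $E$ or linked to another root of that factor.

Order the roots of the first factor by a generic $v\in\mathfrak t_1\cap d^\perp$ close to the projection of $\alpha$ to $d^\perp$. The highest root is linked to no other root of this factor. It is not orthogonal to $E$, since such roots take values close to 0 on $v$. So it equals $\alpha$.

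A root $\beta$ with the second largest value on $v$ is $\alpha$ minus a simple root, so $2Q(\beta,\alpha)=|\alpha|^2$. Hence $\beta$ is not orthogonal to $E$, and it is linked to a root $\beta'$ with the same value. Then also $2Q(\beta',\alpha)=|\alpha|^2$. So $d$, which is parallel to $\beta-\beta'$, is orthogonal to $\alpha$. This contradiction proves Theorem 3.

**Corollary.** *Let $M^n$ be a simply connected homogeneous Riemannian manifold with $\mathrm{Ric}_2>0$.*

*1) If $\chi(M)\ne0$, then $M$ admits a homogeneous metric of positive sectional curvature.*

*2) If $n$ is odd and $n>13$, then $M$ is diffeomorphic to a sphere.*

*3) If $n>24$, then $M$ is diffeomorphic to a sphere, a projective space, $F_4/G_2$ or $F_4/SU(3)$. In particular, for $n>44$ it is a sphere or a projective space.*

The bound in 2) is sharp, as $B^{13}$ and $S^6\times S^7$ show. What remains of the classification problem is the following.

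**Question.** *Does $SO(5)/SO(2)$, or any of the ten spaces in Theorem 3, carry an invariant metric with $\mathrm{Ric}_2>0$?*

**Final remarks.**

1) By Proposition 2, the undecided cases are not independent. The fixed point set of $T_H$ in each of $Sp(3)/U(1)$, $Sp(3)/Sp(1)$, $F_4/SU(3)$ and $F_4/G_2$ is covered by $SU(3)$ with a left-invariant metric. If $SU(3)$ has no left-invariant metric with $\mathrm{Ric}_2>0$, these four spaces are excluded as well. The bound 44 then improves to the sharp value 24.

2) The space $G_2/SU(2)$ has no invariant metric of positive sectional curvature ([BB], [WZ]), and Theorem 1 says nothing about inhomogeneous ones. Such metrics have recently been constructed on another space of our list, $S^7\times S^7$ ([LP]). It would be interesting to know whether one exists on $V_2(\mathbb R^7)$.
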